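\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\it Proof.}\ }
\begin{document}

\title{Holomorphic quantization and singular reduction without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that quantization commutes with reduction, in each degree of the ordinary Dolbeault cohomology, on every K\"ahler manifold with proper moment map. The reduction may be singular, and the manifold may be replaced by a space with rational singularities. On manifolds we also treat vector bundles under a sharp condition on their weights, and non-proper moment maps whose gradient flow does not escape to infinity.
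\end{abstract}

\head{\S 0. Introduction and main results}

Let $(M,\omega,J)$ be a connected K\"ahler manifold, possibly non-compact and possibly incomplete. We consider a holomorphic Hamiltonian action of a compact connected Lie group $G$ on $M$, with equivariant moment map $\mu:M\to\g^*$. The action need not extend to the complexification of $G$. We identify $\g^*$ with $\g$ by an invariant inner product and write $\mu_V=\langle\mu,V\rangle$. By a prequantum line bundle we mean a $G$-equivariant holomorphic Hermitian line bundle $L$ with $\frac{\ii}{2\pi}(\nabla^L)^2=\omega$, on which the Lie derivatives are given by Kostant's formula
\[
{\cal L}_V=\nabla^L_V-2\pi\ii\,\mu_V,\qquad V\in\g. \tag{0.1}
\]

Let $E$ be a $G$-equivariant holomorphic vector bundle on $M$. We write $\Omega_G^{0,*}(M,E)$ for the Dolbeault complex of smooth invariant forms, with no condition at infinity, and $H^{0,p}(M,E)^G$ for its cohomology.\footnote{Averaging over $G$ makes this a direct summand of $H^{0,p}(M,E)$. It is the whole space of fixed classes, even if the range of $\db$ is not closed. Indeed, if the class of $u$ is fixed, then $g\mapsto\db^{-1}(gu-u)$ is a Borel cocycle with values in the Fr\'echet space $\Omega^{0,p-1}/\ker\db$. Hence it is continuous and can be integrated over $G$.}

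The invariant holomorphic sections of $E$ form a sheaf on $M/G$. Let $E_G$ be its restriction to the closed subset $M_G=\mu^{-1}(0)/G$. For the trivial line bundle ${\bf C}$, this is the structure sheaf that makes $M_G$ a normal complex space [HHL], [HS]. If $G$ acts freely on $\mu^{-1}(0)$, then $E_G$ is the sheaf of holomorphic sections of the usual quotient bundle. For $a\in\g$, with orbit ${\cal O}_a$, the space $M_{G,a}=\mu^{-1}({\cal O}_a)/G$ is the reduction at $0$ of the K\"ahler manifold $M\times{\cal O}_{-a}$. The pull-back of $E$ to this product defines a sheaf $E_{G,a}$ on $M_{G,a}$.

\st{Theorem 0.1.} {\it Suppose that $\mu$ is proper and that $L$ is a prequantum line bundle. Then for every $p\geq0$, restriction induces an isomorphism
\[
H^{0,p}(M,L)^G\cong H^p(M_G,L_G). \tag{0.2}
\]
Let $r\in(0,\infty]$ be the least nonzero value of $|\mu|$ on the critical set of $|\mu|^2$. Then for every $a\in\mu(M)$ with $|a|\leq r$, regular or singular, there is a canonical isomorphism
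\[
H^{0,p}(M,L)^G\cong H^p(M_{G,a},L_{G,a}). \tag{0.3}
\]
In general the bound $r$ cannot be increased.}
\medskip

Applied to $M\times{\cal O}_{-\lambda}$ for a dominant weight $\lambda$, formula (0.2) and the Borel--Weil--Bott theorem give the multiplicity of every irreducible representation in $H^{0,p}(M,L)$.

For compact $M$, the case $p=0$ of (0.2) is due to Guillemin and Sternberg [GS] and, for singular reductions, to Sjamaar [S]. Tian and Zhang [TZ1, 2] obtained Morse type inequalities in all degrees. Teleman [T] proved (0.2), and (0.3) for small $a$, on projective varieties with rational singularities. Analytic proofs on compact manifolds were given by Braverman [Br1], when $0$ is a regular value, and by Zhang [Z, Theorem 0.1], for regular values $a$ in an unspecified neighborhood of $0$. Halpern-Leistner [H] (see also [BFK]) extended Teleman's theorem to complexes of sheaves on quasi-projective varieties with a Kempf--Ness stratification, and found the sharp condition on weights in that setting.

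Less was known for non-compact manifolds outside algebraic geometry. At the level of indices, the statement for proper moment maps is Vergne's conjecture, proved by Ma and Zhang [MZ] and then by Paradan [P]. Wu [W] proved (0.2) for regular reductions by a torus, assuming that a component of $\mu$ is proper and semibounded and that the fixed set has finitely many components. Braverman [Br2] proved an analogue of (0.2) for a regularized $L^2$ cohomology, assuming that $M$ is complete, that $\mu$ is proper and that $|\mu|^2$ has compact critical set. He treats regular reductions and notes that regularity can be removed by the method of [Z]. Theorem 0.1 concerns the ordinary cohomology and needs properness alone.

One would like to drop properness too. This cannot be done outright, even for complete metrics (Example 2.4), but a condition on the gradient flow suffices. Put $f=\frac12|\mu|^2$, and let $\phi_t$ be the flow of $-{\rm grad}\,f$. We say that $M$ {\it satisfies} (F) if the following two conditions hold.
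\begin{itemize}
\item[(F1)] For each $x\in M$, the point $\phi_t(x)$ is defined for all $t\geq0$ and has a limit $\phi_\infty(x)\in M$.
\item[(F2)] There is no infinite sequence $y_1,y_2,\dots$ of critical points of $f$ such that, for each $k$, a nonconstant trajectory runs from $y_k$ to $y_{k+1}$.
\end{itemize}
Proper moment maps satisfy (F). So do all unitary representations, and all closed invariant complex submanifolds of the product of a representation with a projective space (Remark 1.3).

If $y$ is a critical point of $f$, the group $\exp(t\mu(y))$ fixes $y$ and acts on $E_y$ with eigenvalues $e^{\ii tw}$, $w\in{\bf R}$. Let $w_E(y)$ be the least of these numbers $w$. Let $\eta(y)\geq0$ be half the sum of the absolute values of the negative eigenvalues of the Hessian of $f$ at $y$.

\st{Theorem 0.2.} {\it Suppose that $M$ satisfies {\rm(F)} and that
\[
w_E(y)+\eta(y)>0 \tag{0.4}
\]
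at every critical point $y$ of $f$ with $\mu(y)\neq0$. Then restriction induces an isomorphism $H^{0,p}(M,E)^G\cong H^p(M_G,E_G)$ for every $p\geq0$.}
\medskip

The theorem becomes false if (F1) is dropped, if (F2) is dropped, or if equality is allowed in (0.4). In the algebraic case (0.4) is Halpern-Leistner's condition. To our knowledge the theorem is new even for compact non-projective manifolds, where [Z, Theorem 1.2] requires a nonempty regular reduction and $w_E\geq0$. These hypotheses imply (0.4), by Lemma 2.1. For the trivial bundle we obtain the following extension of [Z, Theorem 0.2].

\st{Corollary 0.3.} {\it If $\mu$ is proper, then $H^{0,p}(M,{\bf C})^G\cong H^p(M_{G,a},{\bf C}_{G,a})$ for all $a\in\mu(M)$ and all $p\geq0$.}
\medskip

Finally we allow singularities upstairs. A Hermitian line bundle on a complex space is called positive if its local weights are restrictions of smooth strictly plurisubharmonic functions under local embeddings.

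\st{Theorem 0.4.} {\it Let $G$ act holomorphically on a normal complex space $X$ with rational singularities. Let $L$ be a positive $G$-equivariant Hermitian holomorphic line bundle on $X$, and suppose that the map $\mu$ defined by {\rm(0.1)} is proper. Then $H^p(X,L)^G\cong H^p(X_G,L_G)$ for every $p\geq0$.}
\medskip

As in Kirwan [K] and Teleman [T], we remove the critical levels of $f$ one at a time. In place of algebraic local cohomology we use an explicit homotopy along $\phi_t$. Its generator is essentially the term linear in the deformation parameter in the Laplacian of [TZ1], and we use it with no elliptic term. The idea of letting a gradient flow act for infinite time, with convergence in the sense of currents, comes from the work of Harvey and Lawson [HL] on the de Rham complex. Condition (0.4) is what makes the homotopy converge in $L^1_{\rm loc}$.

Section 1 contains the proof of Theorem 0.2. Section 2 deduces the other results and gives the counterexamples.

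\head{\S 1. A quantization formula for vector bundles}

We prove a relative form of Theorem 0.2, which is stated in a). Subsection b) collects the facts we need about the flow, and c) constructs the homotopy. In d) we estimate it and remove one critical level. The proofs are completed in e). In this section $M$ may be disconnected.

\head{a). The relative statement}

We use the same letter for an element of $\g$ and for its vector field. Our conventions are $d\mu_V=i_V\omega$ and $g^{TM}=\omega(\cdot,J\cdot)$, so that ${\rm grad}\,\mu_V=JV$. Let $V_i$ be an orthonormal basis of $\g$ and put $\mu_i=\mu_{V_i}$. Then
\[
Y:={\rm grad}\,f=\sum_i\mu_i\,JV_i \tag{1.1}
\]
is a $G$-invariant vector field. Give $E$ an invariant Hermitian metric and connection. At a critical point, $w_E$ is the least eigenvalue of $\ii\sum_i\mu_i({\cal L}_{V_i}-\nabla_{V_i})$. Hence $w_E+\eta$ is continuous on the critical set.

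Suppose that (F1) holds. We call $U\subset M$ {\it saturated} if it is open and $G$-invariant, and if $x\in U$ is equivalent to $\phi_\infty(x)\in U$. Unions and finite intersections of saturated sets are saturated. If $M$ satisfies (F), so does each saturated subset.

\st{Theorem 1.1.} {\it Suppose that $M$ satisfies {\rm(F)}. Let $U\subset M$ be saturated, and assume that {\rm(0.4)} holds at every critical point outside $U$. Then the restriction map $H^{0,*}(M,E)^G\to H^{0,*}(U,E)^G$ is an isomorphism.}

\head{b). The gradient flow}

By the Marle--Guillemin--Sternberg normal form, $f$ is real analytic in suitable local coordinates. So each critical point $y$, with $c=f(y)$, has a neighborhood on which the \L ojasiewicz inequality
\[
|Y|\geq C|f-c|^\alpha,\qquad C>0,\quad 0<\alpha<1, \tag{1.2}
\]
holds. This local statement and the next lemma go back to Duistermaat; see [Le, \S2].

\st{Lemma 1.2.} {\it Let $y$ be a critical point, $c=f(y)$, and let $B$ be a sufficiently small compact neighborhood of $y$. Then all critical points in $B$ have value $c$. Moreover, there are $\varepsilon>0$ and an open neighborhood $B'\subset B\cap\{f>c-\varepsilon\}$ of $y$ such that a trajectory starting in $B'$ stays in $B$ as long as $f\geq c-\varepsilon$.}

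\pf The first claim is immediate from (1.2). An arc of a trajectory in $B$ on which $|f-c|\leq\varepsilon$ has length at most $C^{-1}\int_{-\varepsilon}^{\varepsilon}|s|^{-\alpha}ds$. This tends to $0$ with $\varepsilon$, which gives the second claim. $\Box$

\st{Remark 1.3.} By the lemma, a compact set carries only finitely many critical values, and a trajectory that stays in a compact set converges. Therefore (F) holds if there is a $G$-invariant holomorphic map $q$ on $M$ for which $(q,\mu)$ is proper. Indeed, $Yq=0$ by (1.1), so every trajectory, and every chain as in (F2), stays in a compact set. For proper $\mu$, take $q$ constant. For a unitary representation, take for $q$ a set of homogeneous generators of the invariant polynomials. By the Kempf--Ness theorem, the origin is the only common zero of $q$ and the quadratic moment map, so $(q,\mu)$ is proper by homogeneity. Adding a constant to $\mu$, multiplying by a compact manifold, and passing to a closed submanifold all preserve this property.
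\medskip

From now on we assume (F). Put $\ell=f\circ\phi_\infty=\inf_tf\circ\phi_t$. A trajectory starting in $B'$ either stays in $B$ and has $\ell=c$, or reaches the level $c-\varepsilon$ at a point of $B$. If $\phi_\infty(x)=y$, then all trajectories starting near $x$ enter $B'$. It follows that the sets $\{\ell<c\}$ and $\{\ell\leq c\}$ are saturated for every $c$. In particular, $M^{ss}=\{\ell=0\}$ is saturated.

\st{Lemma 1.4.} {\it {\rm(i)} Let $U$ be saturated. Let $\Gamma$ be an invariant, relatively open set of critical points of value $c$, contained in the interior of $U\cup\{\ell=c\}$. Then $U\cup\phi_\infty^{-1}(\Gamma)$ is saturated.

{\rm(ii)} $M$ is covered by saturated sets on each of which $f$ has finitely many critical values.}

\pf (i) Only openness needs proof. For $y\in\Gamma$, choose $B\subset U\cup\{\ell=c\}$ so small that all its critical points lie in $\Gamma$. A point of $B'\setminus U$ has $\ell=c$, so its trajectory stays in $B$ and converges to a point of $\Gamma$. Thus $B'\subset U\cup\phi_\infty^{-1}(\Gamma)$. The same is then true of every point whose trajectory enters $B'$.

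(ii) Let $M^\circ$ be the union of all such sets. We claim that a critical point $y$ belongs to $M^\circ$ if all nonconstant trajectories issuing from $y$ lie in $M^\circ$. Granting this, any point outside $M^\circ$ would produce an infinite chain of critical points outside $M^\circ$, contrary to (F2).

Take $c,B,\varepsilon$ as in Lemma 1.2. Let $\Sigma$ be the set of limits $z=\lim\phi_{t_n}(x_n)$, where $x_n\to y$, $t_n\geq0$ and $f(\phi_{t_n}x_n)=c-\varepsilon$. It is a compact subset of $B$, possibly empty. For such a limit $t_n\to\infty$, since $y$ is a fixed point. Hence $\phi_{-s}z=\lim\phi_{t_n-s}x_n$ exists and lies in $B$ for all $s\geq0$. This backward trajectory accumulates at critical points of $B$, so $f(\phi_{-s}z)\to c$.

Apply Lemma 1.2 to a smaller neighborhood $B_1$ of $y$, with constant $\varepsilon_1$. For large $s$ we have $f(\phi_{-s}z)>c-\varepsilon_1$, so $\phi_{t_n-s}x_n\in B_1$ for large $n$, and hence $\phi_{-s}z\in B_1$. Thus $\phi_{-s}z\to y$, and $\Sigma\subset M^\circ$ by assumption.

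By compactness, $\Sigma$ lies in a single saturated set $U$ with finitely many critical values. By the definition of $\Sigma$, a trajectory starting close enough to $y$ can reach the level $c-\varepsilon$ only inside $U$. So $y$ is an interior point of $U\cup\{\ell=c\}$. Now (i), with $\Gamma$ the set of all critical points of value $c$ in this interior, shows that $y\in M^\circ$. $\Box$

\head{c). A homotopy formula}

On sections of $\wedge^{0,*}(T^*M)\otimes E$, define
\[
\iota=2\,i_{Y^{0,1}},\qquad K=\db\iota+\iota\db+\ii\sum_i\mu_i{\cal L}_{V_i}. \tag{1.3}
\]
Both operators commute with $G$, and $K=\db\iota+\iota\db$ on invariant forms. The first order part of $K$ is differentiation along
\[
2Y^{0,1}+\ii\sum_i\mu_iV_i=2Y^{0,1}+(Y^{1,0}-Y^{0,1})=Y,
\]
which is a {\it real} vector field. Thus $K=\nabla_Y+\Theta$, where $\nabla$ is the tensor product connection and $\Theta$ is a bundle endomorphism. Let $\theta(x)$ be the least eigenvalue of $\frac12(\Theta+\Theta^*)(x)$.

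\st{Lemma 1.5.} {\it At each critical point $y$, one has $\theta(y)\geq w_E(y)-\eta(y)$.}

\pf Put $\beta=\mu(y)$. Let $H$ and $A$ be the Hessians at $y$ of $f$ and $\mu_\beta$, viewed as symmetric endomorphisms of $T_yM$. Then $A=J\nabla\beta$ commutes with $J$, and (1.1) gives
\[
H=A+\Pi,\qquad \Pi v=\sum_i d\mu_i(v)\,JV_i,\qquad \Pi\geq0. \tag{1.4}
\]
The vector fields $Y$ and $\beta$ vanish at $y$. So at $y$ the operators $\db\iota+\iota\db$ and $\ii{\cal L}_\beta$ act pointwise, as derivations, and their sum is $\Theta(y)$. On $E_y$ the first is zero, and the second is Hermitian with least eigenvalue $w_E(y)$.

View $\sigma\in\wedge^{0,1}_y$ as an antilinear form on $T_yM$. In holomorphic coordinates the first operator sends $d\bar z_j$ to $2\db(d\bar z_j(Y))$, so it sends $\sigma$ to $\sigma\circ(H+J^{-1}HJ)$. The second sends $\sigma$ to $\ii\,\sigma\circ\nabla\beta=-\sigma\circ A$. Their sum is therefore $\sigma\mapsto\sigma\circ Q$, where
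\[
Q=H+J^{-1}\Pi J\geq H.
\]
The endomorphism $Q$ is symmetric and commutes with $J$. So the least eigenvalue of the induced derivation of $\wedge^{0,*}_y$ is half the sum of the negative eigenvalues of $Q$ on the real space $T_yM$. By the min-max principle this is at least $-\eta(y)$. $\Box$
\medskip

For a smooth form $u$, the transport equation $\partial_tu_t=-Ku_t$, $u_0=u$, has a unique solution $u_t=P_tu$ for $t\geq0$. Its value at $x$ is obtained by solving $\nabla e/ds=-\Theta e$ along the curve $s\mapsto\phi_{t-s}(x)$, $0\leq s\leq t$, with initial value $u(\phi_tx)$. Consequently $P_t$ is a semigroup commuting with $G$, and
\[
|P_tu(x)|\leq\exp\Big(-\int_0^t\theta(\phi_sx)\,ds\Big)\,|u(\phi_tx)|. \tag{1.5}
\]

\st{Proposition 1.6.} {\it Put $h_t=\iota\int_0^tP_s\,ds$. Then for $u\in\Omega^{0,*}_G(M,E)$,}
\[
u-P_tu=\db h_tu+h_t\db u. \tag{1.6}
\]

\pf The forms $P_tu$ and $\db P_tu$ are invariant, so
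$\partial_t\db P_tu=-\db\iota\db P_tu=-K\db P_tu$.
By uniqueness, $\db P_tu=P_t\db u$. Hence $-\partial_tP_tu=\db\iota P_tu+\iota P_t\db u$, and we integrate in $t$. $\Box$

\head{d). Removing one critical level}

The factor in (1.5) can grow exponentially. The next estimate, an elementary relative of the Bowen--Ruelle volume lemma [BR], compensates for this growth.

\st{Lemma 1.7.} {\it Let $y$ be a critical point and $\delta>0$. If $B$ is a sufficiently small closed coordinate ball about $y$, then the set $B_t=\{x:\phi_s(x)\in B\ \hbox{for}\ 0\leq s\leq t\}$ satisfies}
\[
{\rm vol}(B_t)\leq Ce^{-(2\eta(y)-\delta)t}\qquad(t\geq0). \tag{1.7}
\]

\pf We may assume $\eta(y)>0$. Choose real coordinates $(x_1,x_2)\in{\bf R}^k\times{\bf R}^m$ in which the differential of $-Y$ at $y$ is $D={\rm diag}(\Lambda,-\Lambda')$. Here $\Lambda\geq\lambda>0$ and $\Lambda'\geq0$ are diagonal, and ${\rm tr}\,\Lambda=2\eta(y)$. Fix $0<\kappa<\min(\lambda/2,\delta/2k)$. Take $B$ so small that the differential of $-Y$ is within $\kappa$ of $D$ on $B$.

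Let $\xi=(\xi_1,\xi_2)$ be either the difference of two trajectories in $B$, or a solution of the linearized equation along one. As $B$ is convex, in both cases $\dot\xi=(D+R(s))\xi$ with $\|R(s)\|\leq\kappa$. Whenever $|\xi_2|\leq|\xi_1|$,
\[
\tfrac12\tfrac{d}{ds}\big(|\xi_1|^2-|\xi_2|^2\big)\geq\lambda|\xi_1|^2-\kappa|\xi|^2\geq(\lambda-2\kappa)|\xi_1|^2\geq0 .
\]
So if $\xi_2(0)=0$ and $\xi_1(0)\neq0$, then $|\xi_1(s)|>|\xi_2(s)|$ for all $s$.

Fix $x_2$, and let $\Psi(x_1)$ be the first component of $\phi_t(x_1,x_2)$. By the above, $\Psi$ is injective on the corresponding slice of $B_t$. Write $(S_1(s),S_2(s))$ for the derivative of $\phi_s$ with respect to $x_1$ at a point of this slice. Again by the above, $S_1$ is invertible and $\|S_2S_1^{-1}\|\leq1$. Therefore
\[
\tfrac{d}{ds}\log\det S_1={\rm tr}\big(\Lambda+R_{11}+R_{12}S_2S_1^{-1}\big)\geq2\eta(y)-2k\kappa\geq2\eta(y)-\delta .
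\]
Thus $\Psi$ maps the slice injectively into a fixed ball of ${\bf R}^k$, with Jacobian at least $e^{(2\eta(y)-\delta)t}$. Fubini's theorem gives (1.7). $\Box$

\st{Proposition 1.8.} {\it Suppose that $f$ has finitely many critical values, all at most $c$, and that {\rm(0.4)} holds at every critical point of value $c$. Put $M'=\{\ell<c\}$. Then $H^{0,*}(M,E)^G\to H^{0,*}(M',E)^G$ is an isomorphism.}

\pf We have to show that the mapping cone
\[
\Omega_G^{0,p}(M,E)\oplus\Omega_G^{0,p-1}(M',E),\qquad d(u,v)=(\db u,\;u|_{M'}-\db v), \tag{1.8}
\]
is acyclic. Dolbeault cohomology can be computed with currents, and averaging over $G$ commutes with $\db$. So it is enough to show that each cocycle $(u,v)$ is the differential of a pair of invariant currents.

Choose $b<b'<c$, with $b$ larger than every critical value other than $c$. Let $\chi$ be a smooth function of $f$, equal to $1$ for $f\leq b$ and to $0$ for $f\geq b'$. Since $\{f\leq b'\}\subset M'$, the form $\chi v$ extends by zero to $M$. Subtracting $d(\chi v,0)$, we may assume that $u$ and $v$ vanish on $\{f<b\}$.

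The flow carries each compact subset of $M'$ into $\{f<b\}$ in finite time. Hence $P_tu$ and $P_tv$ vanish on such a subset for large $t$. In particular, $h_\infty v=\lim h_tv$ is a smooth form on $M'$.

We claim that $P_tu$ decays exponentially in $L^1_{\rm loc}(M)$. Let $y$ be a critical point of value $c$, and put $3\delta=w_E(y)+\eta(y)>0$. Choose a ball $B$ to which Lemmas 1.2 and 1.7 apply. By Lemma 1.5 we may also assume that
$\theta\geq w_E(y)-\eta(y)-\delta$ on $B$.
The set $B\cap\{f\leq c-\varepsilon\}$ is a compact subset of $M'$, so some $\phi_{t_0}$ maps it into $\{f<b\}$. Then $u'=P_{t_0}u$ vanishes on this set and on its forward orbit.

It follows that if $x\in B'$ and $u'(\phi_tx)\neq0$, the trajectory of $x$ has not reached the level $c-\varepsilon$ by time $t$. By Lemma 1.2, $x\in B_t$. Now (1.5) and (1.7) give
\[
\int_{B'}|P_{t+t_0}u|\leq\sup_B|u'|\cdot e^{-(w_E(y)-\eta(y)-\delta)t}\,{\rm vol}(B_t)\leq C'e^{-\delta t}. \tag{1.9}
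\]
Any point with $\phi_\infty(x)=y$ has a compact neighborhood that some $\phi_{t_1}$ embeds into $B'$. By (1.5), the semigroup property and a change of variables, the same decay holds on this neighborhood. This proves the claim.

Thus $h_tu$ converges in $L^1_{\rm loc}(M)$ to an invariant current $h_\infty u$. Letting $t\to\infty$ in (1.6), we get $u=\db h_\infty u$ on $M$ and $v=\db h_\infty v+h_\infty u$ on $M'$. In other words, $(u,v)=d(h_\infty u,-h_\infty v)$. $\Box$

\head{e). Proof of Theorems 1.1 and 0.2}

\noindent{\bf Proof of Theorem 1.1.} Suppose first that $f$ has finitely many critical values $c_1<\dots<c_m$. Put $U_0=U$ and $U_k=U\cup\{\ell\leq c_k\}$, so that $U_m=M$. Fix $k$, and let $\Gamma$ be the set of critical points of value $c_k$ at which (0.4) holds. By Lemma 1.4(i), the set
\[
W=\{\ell<c_k\}\cup\phi_\infty^{-1}(\Gamma)
\]
is saturated. By hypothesis, $U_k=U_{k-1}\cup W$.

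Proposition 1.8 applies to both $W$ and $W\cap U_{k-1}$, and identifies the invariant cohomology of each with that of $\{\ell<c_k\}$. So restriction from $W$ to $W\cap U_{k-1}$ is an isomorphism. By the Mayer--Vietoris sequence, so is restriction from $U_k$ to $U_{k-1}$. This settles the finite case.

In general, take the cover $\{W_j\}$ of Lemma 1.4(ii). Invariant partitions of unity show that the \v Cech--Dolbeault double complexes of invariant forms for $\{W_j\}$ and $\{W_j\cap U\}$ compute $H^{0,*}(M,E)^G$ and $H^{0,*}(U,E)^G$. By the finite case, restriction is a quasi-isomorphism on each finite intersection of the $W_j$. Hence it is a quasi-isomorphism of the total complexes. $\Box$

\medskip\noindent{\bf Proof of Theorem 0.2.} By Theorem 1.1 we may replace $M$ by $M^{ss}$. Let ${\cal A}^p$ be the restriction to $M_G$ of the sheaf on $M/G$ of smooth invariant $E$-valued $(0,p)$-forms. It is a soft sheaf, and there is an exact sequence of complexes
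\[
0\to{\cal N}\to\Omega_G^{0,*}(M,E)\to\Gamma(M_G,{\cal A}^*)\to0, \tag{1.10}
\]
where ${\cal N}$ consists of the forms vanishing near $\mu^{-1}(0)$.

Let $u\in{\cal N}$ and $y\in\mu^{-1}(0)$. Apply Lemma 1.2 to a neighborhood $B$ of $y$ on which $u=0$. As $f\geq0$, no trajectory from $B'$ leaves $B$, so $P_tu=0$ on $B'$ for all $t$. Every trajectory converges to such a point $y$. Hence $P_tu$ vanishes near any given point of $M$ for large $t$. So $h_\infty$ is a well defined operator on ${\cal N}$, and by (1.6) it is a contracting homotopy.

It remains to check that ${\cal A}^*$ is a resolution of $E_G$. For $y\in\mu^{-1}(0)$, the compact orbit $Gy$ is isotropic, hence totally real. The squared distance to it is therefore strictly plurisubharmonic near $Gy$, and its small sublevel sets form a basis of invariant Stein neighborhoods. By Cartan's Theorem B and averaging, ${\cal A}^*$ is exact in positive degrees. Its kernel in degree $0$ is $E_G$ by definition. $\Box$

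\head{\S 2. Proof of Theorems 0.1 and 0.4}

In a) we show that $\eta>0$ away from $\mu^{-1}(0)$. Theorem 0.1 and Corollary 0.3 are proved in b), and Theorem 0.4 in c). The examples in d) show that the hypotheses cannot be relaxed.

\head{a). Local minima}

For compact $M$ the following lemma is contained in Kirwan's work [K]. We write $M^\beta$ for the zero set of the vector field of $\beta\in\g$. It is a submanifold, and it is the critical set of $\mu_\beta$.

\st{Lemma 2.1.} {\it If $M$ is connected, satisfies {\rm(F)}, and $\mu^{-1}(0)\neq\emptyset$, then $\eta(y)>0$ at every critical point with $\mu(y)\neq0$.}

\pf We first show that a critical point $y$ with $\eta(y)=0$ is a local minimum of $f$. Put $\beta=\mu(y)$, with centralizer $\g_\beta$. The differential $d\mu$ maps $T_y(Gy)$ onto $\g_\beta^\perp$. So near $y$ the set $S=\mu^{-1}(\g_\beta)$ is a submanifold transverse to $Gy$, and it contains $M^\beta$.

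Let $N$ be the orthogonal complement of $T_yM^\beta$ in $T_yS$. The group $\exp(t\beta)$ has no nonzero fixed vector in $N$, and it acts trivially on $\g_\beta$. By equivariance, $d\mu|_N=0$, so $H=A$ on $N$ in (1.4). Since $H\geq0$ and $\ker A=T_yM^\beta$, the form $A$ is positive definite on $N$. By the Morse--Bott lemma, $\mu_\beta|_S$ has a local minimum at $y$. As
\[
f-f(y)=\mu_\beta-\mu_\beta(y)+\tfrac12|\mu-\beta|^2,
\]
so does $f|_S$. By $G$-invariance, so does $f$.

Thus $\Gamma=\{\eta=0\}$ is the set of local minima. By Lemma 1.2 it is open in the critical set, and $\ell$ is constant near each of its points. By Lemma 1.4(i), applied to each level with $U$ empty, $\phi_\infty^{-1}(\Gamma)$ is saturated and $\ell$ is locally constant on it. Theorem 1.1, for $E={\bf C}$ and in degree $0$, extends this locally constant function to a holomorphic function on $M$. The extension vanishes on the nonempty open set $M^{ss}$, hence everywhere. So $f=0$ on $\Gamma$. $\Box$

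\head{b). Proof of Theorem 0.1 and Corollary 0.3}

A proper moment map satisfies (F), and $r>0$, by Remark 1.3. By (0.1), $w_L=2\pi|\mu|^2$ at every critical point. So (0.2) follows from Theorem 0.2.

For (0.3) we use the shifting argument of [TZ2] and [Z, \S2]. The manifold $\widehat M=M\times{\cal O}_{-a}$ is connected. Its moment map
\[
\widehat\mu(x,-b)=\mu(x)-b,\qquad b\in{\cal O}_a,
\]
is proper, and it has a zero because $a\in\mu(M)$. The orbit ${\cal O}_{-a}$ is a flag manifold, so its structure sheaf has no higher cohomology. Hence pull-back gives
\[
H^{0,*}(M,E)^G\cong H^{0,*}(\widehat M,\widehat E)^G \tag{2.1}
\]
for any $E$, where $\widehat E$ is the pull-back of $E$. By Theorem 0.2 and Lemma 2.1, it now suffices to show that $w_{\widehat E}\geq0$ at the critical points of $|\widehat\mu|^2$. For $E={\bf C}$ this is trivial, which proves Corollary 0.3.

Let $E=L$ and $|a|\leq r$. At a critical point $(x,-b)$ put $\beta=\mu(x)-b$. Then $x\in M^\beta$, and by (0.1),
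\[
w_{\widehat L}=2\pi\mu_\beta(x)=2\pi\langle\mu(x),\mu(x)-b\rangle. \tag{2.2}
\]
If $|\mu(x)|\geq|a|$, this is nonnegative by the Cauchy--Schwarz inequality. Otherwise $|\mu(x)|<r$, so the flow on $M$ carries $x$ to a point $\phi_\infty(x)\in\mu^{-1}(0)$. This flow commutes with $G$, so it preserves $M^\beta$, on which $\mu_\beta$ is locally constant. Hence $\mu_\beta(x)=\mu_\beta(\phi_\infty x)=0$. This proves (0.3). The optimality of $r$ is shown in Example 2.3. $\Box$

\head{c). Proof of Theorem 0.4}

Following Teleman [T, (1.2) and (2.13)], we perturb the polarization on a resolution. Let $\rho:M\to X$ be the canonical resolution of singularities [BM, \S13]. It is proper and $G$-equivariant, and over a relatively compact invariant open set it is a finite composition of blow-ups with invariant centers. Since the singularities are rational,
\[
H^p(O,L)=H^{0,p}(\rho^{-1}O,\rho^*L)\qquad\hbox{for every open }O\subset X. \tag{2.3}
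\]
We keep the letters $L,\mu,f$ for the pull-backs to $M$, and write $\omega\geq0$ for the curvature form of $L$. Near any compact invariant subset of $M$ there is an equivariant $\rho$-ample Hermitian line bundle whose curvature form $\omega'$ is positive on $\ker d\rho$. On that subset $\omega+\epsilon\omega'$ is K\"ahler for small $\epsilon>0$. Its moment map is $\mu_\epsilon=\mu+\epsilon\mu'$, where $\mu'$ is given by Kostant's formula.

For $1\leq R\leq\infty$, let ${\cal N}(R)$ be the complex of smooth invariant $L$-valued $(0,*)$-forms on $\{f<R\}\subset M$ that vanish near $\mu^{-1}(0)$.

\medskip\noindent{\it Step 1. For finite $R$, restriction ${\cal N}(R+1)\to{\cal N}(R)$ is zero on cohomology.}
Let $u\in{\cal N}(R+1)$ be closed. By properness, $u$ vanishes on $\{f<4\delta\}$ for some $0<\delta<1/8$. Put $f_\epsilon=\frac12|\mu_\epsilon|^2$. Choose $\epsilon$ so small that on $\{f\leq R+1\}$ the form $\omega+\epsilon\omega'$ is K\"ahler, $|f_\epsilon-f|<\delta$, and $\langle\mu,\mu_\epsilon\rangle>0$ wherever $f\geq\delta$. The set
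\[
W=\{f<R+1\}\cap\{f_\epsilon<R+\tfrac12\}
\]
contains $\{f<R\}$. The map $f_\epsilon:W\to[0,R+\frac12)$ is proper, so $(W,\omega+\epsilon\omega',\mu_\epsilon)$ satisfies (F).

Let $U\subset W$ be the saturated set of points that flow into $\{f_\epsilon<3\delta\}$. At a critical point of $f_\epsilon$ outside $U$, we have $w_L=2\pi\langle\mu,\mu_\epsilon\rangle>0$. By Theorem 1.1, the cone (1.8) of the pair $(W,U)$ is acyclic.

The form $u$ vanishes on $\{f_\epsilon<3\delta\}$. Hence $v'=h_\infty u$ is smooth on $U$, satisfies $\db v'=u$ there, and vanishes on $\{f_\epsilon<3\delta\}$. Write the cocycle $(u,v')$ as $d(v,v'')$. Then $\db v=u$ on $W$, and $v=\db v''$ on $\{f<2\delta\}$. Let $\chi$ be an invariant cut-off function supported in $\{f<2\delta\}$ and equal to $1$ near $\mu^{-1}(0)$. Then $v-\db(\chi v'')$ is a primitive of $u$ in ${\cal N}(R)$.

\medskip\noindent{\it Step 2. The complex ${\cal N}(\infty)$ is acyclic.}
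By Step 1, a closed form $u\in{\cal N}(\infty)$ has primitives $v_n\in{\cal N}(n+1)$ for $n\geq2$. We modify them inductively. By Step 1 again, $v_{n+1}-v_n=\db s_n$ in ${\cal N}(n)$. Subtract $\db(\chi_ns_n)$ from $v_{n+1}$, where $\chi_n$ is invariant, supported in $\{f<n\}$ and equal to $1$ on $\{f\leq n-1\}$. Then $v_{n+1}=v_n$ on $\{f<n-1\}$. The limit of the $v_n$ is a primitive of $u$ in ${\cal N}(\infty)$.

\medskip\noindent{\it Step 3. Passage to the reduction.}
Let ${\cal A}^*$ be the complex of soft sheaves on $X_G$ obtained by restricting the direct image, under $M\to X\to X/G$, of the invariant $L$-valued forms. By Step 2, (2.3) and the analogue of (1.10), its global sections compute $H^*(X,L)^G$. By (2.3) and averaging, ${\cal A}^*$ is a resolution of $L_G$ provided that each orbit $Gy\subset X$ with $\mu(y)=0$ has a basis of Stein neighborhoods.

Such an orbit lies in a smooth invariant stratum of the filtration of $X$ by iterated singular loci. There it is isotropic for a K\"ahler form, hence totally real. Take the squared distances to $Gy$ in local embeddings of $X$, and patch them by a partition of unity. Each of these functions is strictly plurisubharmonic near $Gy$ and vanishes to second order on it. So the derivatives of the partition of unity do not affect the Levi form along $Gy$, and the patched function is strictly plurisubharmonic near $Gy$. Its small sublevel sets are Stein, by Narasimhan's theorem [N] that a complex space with a strictly plurisubharmonic exhaustion is Stein. $\Box$

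\head{d). Sharpness}

\st{Example 2.2} (equality in (0.4)). Let ${\bf R}/2\pi{\bf Z}$ act on ${\bf C}^n$ by scalar multiplication, with $\mu=1-|z|^2/2$. Let $E$ be the trivial line bundle with fiber weight $k$. The only critical point outside $\mu^{-1}(0)$ is the origin, where $w_E=k$ and $\eta=n$. Here $M_G={\bf P}^{n-1}$ and $E_G={\cal O}(k)$. For $k=-n$ we have $H^{0,*}(M,E)^G=0$, but $H^{n-1}(M_G,E_G)\neq0$.

\st{Example 2.3} (the radius $r$). Let $M={\bf P}^1\times{\bf P}^1$ and $L={\cal O}(2,3)$, with moment rectangle $0\leq s\leq2$, $0\leq t\leq3$. Let $G={\bf R}/{\bf Z}$ be the circle with $\mu=s+t-1$. The fixed points have $\mu=-1,1,2,4$, so $r=1$. Invariant sections of $L$ correspond to the lattice points of the rectangle with $s+t=1$, so $\dim H^{0,0}(M,L)^G=2$.

For $1<a<2$, the group acts freely on $\mu^{-1}(a)$, and this level meets only the sides $s=0$ and $s=2$. Sections of $L_{G,a}$ therefore correspond to all lattice points with $s+t=1$ and $0\leq s\leq2$. There are three of them. So (0.3) fails for every $a\in(1,2)$.

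\st{Example 2.4} (condition (F1)). Remove from the previous example the fixed point $y$ with $\mu(y)=1$. This does not affect $M_G$, $L_G$, (F2) or (0.4). Since $L$ has no higher cohomology on $M$, the group $H^{0,1}(M\setminus\{y\},L)$ is the local cohomology $H^2_{\{y\}}(M,L)$. In linearizing coordinates it contains the independent classes $z_1^{-i}z_2^{-j}$, $i,j\geq1$. The weights of $z_1$ and $z_2$ are $1$ and $-1$, so infinitely many of these classes are invariant. Thus (0.2) fails.

One can even make the metric complete, without changing anything near $\mu^{-1}(0)$. It suffices to add to the local weight of $L$ a small multiple of $-\log(-\log|z|^2)$, cut off near $y$.

\st{Example 2.5} (condition (F2)). For $n\geq0$ put $\lambda_n=s+nt-1+2^{-n}$, and let
\[
\Delta=\{(s,t):\ t>0,\ \lambda_n\geq0\ \hbox{for all }n\}.
\]
This set is locally a Delzant polygon, and its vertices converge to the missing point $(1,0)$. Let $M$ be the corresponding symplectic toric surface. Choose a convex non-increasing function $\psi$, smooth on $(0,\infty)$, equal to $\lambda\log\lambda$ plus a constant near $0$, and zero for $\lambda\geq1$. The locally finite sum
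\[
\gamma=\tfrac12\Big(s^2+t\log t+\sum_n\psi(\lambda_n)\Big)
\]
is strictly convex and satisfies the Guillemin--Abreu boundary conditions (see [A]). So it is the symplectic potential of an invariant K\"ahler structure on $M$. Let $G$ be the circle with $\mu=s-2$.

In angle coordinates $(\vartheta_1,\vartheta_2)$, the function $q=\exp(\partial_t\gamma+\ii\,\vartheta_2)$ is holomorphic and $G$-invariant. It satisfies $|q|^2\leq et$, with equality for $t\geq2$. It therefore extends holomorphically to $M$, and its zero set is the chain of spheres lying over the edges $\lambda_n=0$, $n\geq1$.

Along a trajectory, $q$ is constant and $s$ moves monotonically toward $2$. If $q\neq0$, then $t$ stays in a compact subset of $(0,\infty)$. If $q=0$, the trajectory stays in one sphere. So (F1) holds. Condition (0.4) holds for $E={\bf C}$, since at each fixed point $s<2$ and $s$ is not at a local maximum. However, $1/q$ is a holomorphic function on $M_G$ that does not extend to $M$. So Theorem 0.2 fails in degree $0$ without (F2).

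\head{References}

{\small
\begin{description}
\item[{[A]}] M. Abreu, K\"ahler geometry of toric manifolds in symplectic coordinates. {\it Fields Inst. Commun.} 35 (2003), 1--24.
\item[{[BFK]}] M. Ballard, D. Favero and L. Katzarkov, Variation of geometric invariant theory quotients and derived categories. {\it J. Reine Angew. Math.} 746 (2019), 235--303.
\item[{[BM]}] E. Bierstone and P. Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant. {\it Invent. Math.} 128 (1997), 207--302.
\item[{[BR]}] R. Bowen and D. Ruelle, The ergodic theory of Axiom A flows. {\it Invent. Math.} 29 (1975), 181--202.
\item[{[Br1]}] M. Braverman, Cohomology of the Mumford quotient. In {\it Quantization of Singular Symplectic Quotients}, Progr. Math. 198, Birkh\"auser, 2001.
\item[{[Br2]}] M. Braverman, Background cohomology and symplectic reduction. arXiv:2410.05532.
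\item[{[GS]}] V. Guillemin and S. Sternberg, Geometric quantization and multiplicities of group representations. {\it Invent. Math.} 67 (1982), 515--538.
\item[{[H]}] D. Halpern-Leistner, The derived category of a GIT quotient. {\it J. Amer. Math. Soc.} 28 (2015), 871--912.
\item[{[HL]}] F. R. Harvey and H. B. Lawson, Finite volume flows and Morse theory. {\it Ann. of Math.} 153 (2001), 1--25.
\item[{[HHL]}] P. Heinzner, A. Huckleberry and F. Loose, K\"ahlerian extensions of the symplectic reduction. {\it J. Reine Angew. Math.} 455 (1994), 123--140.
\item[{[HS]}] P. Heinzner and B. Stratmann, Invariant K\"ahler potentials and symplectic reduction. {\it Ann. Sc. Norm. Super. Pisa Cl. Sci.}, published online 2022.
\item[{[K]}] F. Kirwan, {\it Cohomology of Quotients in Symplectic and Algebraic Geometry}. Princeton Univ. Press, 1984.
\item[{[Le]}] E. Lerman, Gradient flow of the norm squared of a moment map. {\it Enseign. Math.} 51 (2005), 117--127.
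\item[{[MZ]}] X. Ma and W. Zhang, Geometric quantization for proper moment maps: the Vergne conjecture. {\it Acta Math.} 212 (2014), 11--57.
\item[{[N]}] R. Narasimhan, The Levi problem for complex spaces II. {\it Math. Ann.} 146 (1962), 195--216.
\item[{[P]}] P.-E. Paradan, Formal geometric quantization II. {\it Pacific J. Math.} 253 (2011), 169--211.
\item[{[S]}] R. Sjamaar, Holomorphic slices, symplectic reduction and multiplicities of representations. {\it Ann. of Math.} 141 (1995), 87--129.
\item[{[T]}] C. Teleman, The quantization conjecture revisited. {\it Ann. of Math.} 152 (2000), 1--43.
\item[{[TZ1]}] Y. Tian and W. Zhang, An analytic proof of the geometric quantization conjecture of Guillemin-Sternberg. {\it Invent. Math.} 132 (1998), 229--259.
\item[{[TZ2]}] Y. Tian and W. Zhang, Holomorphic Morse inequalities in singular reduction. {\it Math. Res. Lett.} 5 (1998), 345--352.
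\item[{[W]}] S. Wu, A note on higher cohomology groups of K\"ahler quotients. arXiv:math/9809192.
\item[{[Z]}] W. Zhang, Holomorphic quantization formula in singular reduction. {\it Commun. Contemp. Math.} 1 (1999), 281--293.
\end{description}}

\end{document}
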